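\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newcommand*{\vr}{\varrho}
\newcommand*{\ve}{\varepsilon}
\newcommand*{\om}{\omega}
\newcommand*{\la}{\lambda}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Vv}{\mathbf{Var}}
\DeclareMathOperator\Expd{Exp}
\numberwithin{equation}{section}

\begin{document}
\title{Cube root fluctuations for the corner growth model\\ from a midpoint inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bal\'azs, Cator and
Sepp\"al\"ainen that the equilibrium exponential last-passage time has variance
of order $t^{2/3}$ along the characteristic. The passage time is convex in a
boundary parameter. One use of this fact traps it between quantities whose
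exponential moments are given by an identity of Rains. The proof needs no
variance formula and no information on the location of the maximal path.
Exponential bounds for the exit point and for the rarefaction fan come as
by-products.
\end{abstract}

\noindent
{\bf Keywords:} Last-passage, cube root asymptotics, convexity, Burke's theorem,
Rains' identity

\medskip\noindent
{\bf MSC:} 60K35, 82C43

\section{Introduction}

We consider the corner growth model with exponential weights of rate $1$ inside
the quadrant and of rates $1-\vr$ and $\vr$ on the two axes. We reprove the main
theorem of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}: in the characteristic
direction, the variance of the last-passage time lies between two constant
multiples of $t^{2/3}$.

The original proof follows Cator and Groeneboom \cite{CG}. It writes the
variance in terms of the weight that the maximal path collects before it leaves
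the axes, and then estimates this exit point from both sides. The method has
since been streamlined in two ways.

The first is convexity in the boundary parameter. It was used by Noack and Sosoe
\cite{NS} for the O'Connell--Yor polymer, and by Gu and Komorowski \cite{GK} for
the KPZ equation. There convexity bounds the exit point, which is a derivative
of the free energy. The upper bound is then completed with the variance formula
and a comparison of variances at different parameters.

The second is a generating function identity of Rains \cite{R}. Emrah, Janjigian
and Sepp\"al\"ainen \cite{EJS,EJS2} found a short proof of it and derived sharp
bounds for the right tail and for the exit point. A variance bound also needs
the left tail, which has been the harder part. Emrah, Georgiou and Ortmann
\cite{EGO} reach it through exit point bounds and the model without boundaries.
Landon and Sosoe \cite{LS}, for polymers and interacting diffusions, also prove
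an exit point bound first. So do Ko\l odziejek, Sorensen and Zeng \cite{KSZ} in
their recent treatment of a general class of growth models.

The point of this paper is that the exit point can be left out altogether. Give
each axis its own density, and let $X_{x,y}$ be the centered and scaled passage
time when the two densities are moved by $x$ and $y$ units of order $t^{-1/3}$.
Rains' identity controls the right tail of $X_{x,y}$ when $x<y$, and the left
tail when $x>y$. It is vacuous at the point of interest, $x=y=0$. Since a path
visits only one axis, right tail bounds extend at once to every $(x,y)$. The
midpoint inequality
\[
X_{0,0}\ \ge\ 2X_{1,0}-X_{2,0}
\]
then bounds the left tail of $X_{0,0}$ by a left tail and a right tail that are
both already known.

To our knowledge this last step is new. The other ingredients are not, although
we prove all of them. Lemma \ref{lm:burke} is a part of the Burke property of
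\cite{BCS}. Lemma \ref{lm:rains} is Rains' identity, with the proof of
\cite{EJS}. Its use for upper and lower bounds on the right tail goes back to
\cite{EJS,LS}, and our lower bound is a second moment argument of that kind at a
single scale.

\medskip
{\bf Organization of the paper.} Section \ref{sc:res} states the results.
Section \ref{sc:prel} sets up the two-parameter model, and Sections \ref{sc:ub}
and \ref{sc:lb} finish the proof of the variance theorem. Section \ref{sc:rare}
is an optional supplement on smaller boundary weights.

\medskip
{\bf Notation.} $\Expd(r)$ is the exponential law with mean $1/r$. We write
$x^+=x\vee0$ and $x^-=(-x)\vee0$. Positive constants $C$ and $c$ depend only on
$\vr$ and may change from line to line.

\section{Results}\label{sc:res}

\subsection{Equilibrium results}

Fix $0<\vr<1$. Put $\om_{00}=0$ and take independent weights
\begin{equation}\label{eq:weights}
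\om_{i0}\sim\Expd(1-\vr),\qquad \om_{0j}\sim\Expd(\vr),\qquad
\om_{ij}\sim\Expd(1)\qquad(i,j\ge1).
\end{equation}
The weight of a path is the sum of the weights of its vertices. The last-passage
time $G^\vr_{ij}$ is the largest weight of a path from $(0,0)$ to $(i,j)$ with
steps $(1,0)$ and $(0,1)$. Throughout the paper
\[
m=\lfloor(1-\vr)^2t\rfloor,\qquad n=\lfloor\vr^2t\rfloor,\qquad
G^\vr(t)=G^\vr_{mn}.
\]
Our goal is Theorem 2.1 of \cite{BCS}.

\begin{tm}\label{tm:var}
For every $0<\vr<1$,
\[
0<\liminf_{t\to\infty}\frac{\Vv(G^\vr(t))}{t^{2/3}}
\le\limsup_{t\to\infty}\frac{\Vv(G^\vr(t))}{t^{2/3}}<\infty.
\]
\end{tm}

The proof gives more at no extra cost. Define
\begin{equation}\label{eq:X}
\ve=\Bigl(\frac{\vr(1-\vr)}{t}\Bigr)^{1/3},\qquad
X=\ve\,\bigl(G^\vr(t)-\Ev G^\vr(t)\bigr).
\end{equation}

\begin{tm}\label{tm:exp}
For every $0<\vr<1$,
\[
\text{\rm(a)}\quad\limsup_{t\to\infty}\Ev e^{|X|/3}\le200,\qquad\quad
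\text{\rm(b)}\quad\liminf_{t\to\infty}\Pv\{X>1/6\}\ge10^{-3}.
\]
\end{tm}

Theorem \ref{tm:var} follows immediately, because
$t^{-2/3}\Vv(G^\vr(t))=(\vr(1-\vr))^{-2/3}\,\Ev X^2$ and
\[
\tfrac1{36}\,\Pv\{X>1/6\}\le\Ev X^2\le18\,\Ev e^{|X|/3}.
\]
In the same way, the absolute central moment of any order $p>0$ is of order
$t^{p/3}$.

The upper bound on the exit point is now a consequence of the argument. Let
$Z(t)$ be the number of steps that the a.s.\ unique maximal path to $(m,n)$
takes along the $i$-axis. The next statement contains
\cite[Theorem 2.2(a)]{BCS}. See \cite{EJS2} for the optimal rate of decay.

\begin{cor}\label{cor:exit}
For all $a,t>0$ we have $\Pv\{Z(t)\ge at^{2/3}\}\le Ce^{-ca}$.
\end{cor}

\subsection{Results for the rarefaction fan}

Keep the interior weights, and replace those on the axes by arbitrary random
variables $\hat\om$ with $0\le\hat\om\le\om$. Let $\hat G(t)$ be the resulting
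last-passage time of $(m,n)$.

\begin{tm}\label{tm:rare}
For all $t\ge1$ and $a>0$,
\[
\Pv\{|\hat G(t)-t|>at^{1/3}\}\le C\exp\bigl(-c\min\{a^{3/2},\,at^{1/3}\}\bigr).
\]
\end{tm}

This contains \cite[Theorem 2.4]{BCS}. Coupling proofs of bounds of this
strength were given in \cite{EJS,EGO}. The remaining results of \cite{BCS}, on
the geometry of the maximal path and of the competition interface, are not
treated here.

\section{Preliminaries}\label{sc:prel}

Assume $t$ is large enough that $m,n\ge1$. Let $\{\xi_{ij}\}$ be independent
$\Expd(1)$ variables. For $\la,\mu\in(0,1)$, let $G^{\la,\mu}_{ij}$ be the
last-passage times of the weights
\begin{equation}\label{eq:coupling}
\om_{00}=0,\qquad\om_{i0}=\frac{\xi_{i0}}{1-\la},\qquad
\om_{0j}=\frac{\xi_{0j}}{\mu},\qquad\om_{ij}=\xi_{ij}\qquad(i,j\ge1).
\end{equation}
The choice $\la=\mu=\vr$ realizes \eqref{eq:weights}.

\subsection{Burke's theorem and Rains' identity}

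To the horizontal and vertical edges of the lattice attach the increments
$I_{ij}=G_{ij}-G_{i-1,j}$ and $J_{ij}=G_{ij}-G_{i,j-1}$.

\begin{lm}\label{lm:burke}
Let $\mu=\la$. Then $I_{1n},\dots,I_{mn}$ are i.i.d.\ $\Expd(1-\la)$, and
$J_{m1},\dots,J_{mn}$ are i.i.d.\ $\Expd(\la)$.
\end{lm}

\begin{proof}
For $i,j\ge1$ the recursion $G_{ij}=\om_{ij}+(G_{i-1,j}\vee G_{i,j-1})$ gives
\begin{equation}\label{eq:flip}
(I_{ij},J_{ij})=(\om_{ij}+D^+,\ \om_{ij}+D^-),\qquad D=I_{i,j-1}-J_{i-1,j}.
\end{equation}
The pair $(I_{i,j-1},J_{i-1,j})$ has the same form $(L+D^+,\,L+D^-)$, where $L$
is its minimum. If this pair has law $\Expd(1-\la)\otimes\Expd(\la)$, then
$(L,D)$ has density
\[
e^{-\ell}\cdot\la(1-\la)e^{-(1-\la)d^+-\la d^-},\qquad \ell>0,\ d\in\mathbb R.
\]
So $L$ is $\Expd(1)$ and independent of $D$. Replacing $L$ by a fresh $\Expd(1)$
variable, as \eqref{eq:flip} does, therefore preserves the law of the pair.

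We claim that along each down-right path from $(0,n)$ to $(m,0)$ the increments
are independent, $\Expd(1-\la)$ on horizontal edges and $\Expd(\la)$ on vertical
ones. This is true of the path along the axes. Suppose it is true of a path
through $(i-1,j)$, $(i-1,j-1)$, $(i,j-1)$, and move the middle vertex to
$(i,j)$. The increments of the old path do not involve $\om_{ij}$, so by the
previous paragraph the claim holds for the new path. After $mn$ such moves we
reach the path through $(m,n)$.
\end{proof}

Since $G_{mn}=\sum_{j=1}^n\om_{0j}+\sum_{i=1}^mI_{in}$, the lemma gives
\[
\Ev G^{\la,\la}_{mn}=M(\la),\qquad\text{where}\quad M(s)=\frac m{1-s}+\frac ns.
\]

\begin{lm}\label{lm:rains}
For all $\la,\mu\in(0,1)$,
\[
\Ev\exp\bigl\{(\mu-\la)G^{\la,\mu}_{mn}\bigr\}
=\Bigl(\frac\mu\la\Bigr)^n\Bigl(\frac{1-\la}{1-\mu}\Bigr)^m
=\exp\int_\la^\mu M(s)\,ds.
\]
\end{lm}

\begin{proof}
Use the same decomposition of $G_{mn}$. Because
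$e^{(\mu-\la)w}\cdot\mu e^{-\mu w}=\frac\mu\la\cdot\la e^{-\la w}$, the factor
$\exp\{(\mu-\la)\sum_j\om_{0j}\}$ changes the rate of
$\om_{01},\dots,\om_{0n}$ from $\mu$ to $\la$ and contributes the constant
$(\mu/\la)^n$. What remains is the expectation of
$\exp\{(\mu-\la)\sum_iI_{in}\}$ in the model with parameters $(\la,\la)$. By
Lemma \ref{lm:burke} it equals $\bigl(\frac{1-\la}{1-\mu}\bigr)^m$.
\end{proof}

\subsection{Scaling and convexity}

Substituting the values of $m$ and $n$ gives
\begin{equation}\label{eq:M}
M(s)=t+\frac{t(s-\vr)^2-\theta}{s(1-s)},
\end{equation}
where $\theta=\theta(s,t)\in[0,1)$ accounts for the integer parts. For real $x$
and $y$, and $\ve$ as in \eqref{eq:X}, put
\[
X_{x,y}=\ve\,\bigl(G_{mn}^{\vr+x\ve,\;\vr+y\ve}-M(\vr)\bigr).
\]
Thus $X_{0,0}=X$. We only use indices in $[-3,3]$, and take $t$ so large that
$\vr\pm3\ve\in(0,1)$. The next two lemmas contain all that we need about these
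variables.

\begin{lm}\label{lm:limit}
For fixed $x$ and $y$,
$\displaystyle\ \lim_{t\to\infty}\Ev e^{(y-x)X_{x,y}}=e^{(y^3-x^3)/3}$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:rains}, the logarithm of the expectation is
\[
\int_x^y\ve\,\bigl(M(\vr+u\ve)-M(\vr)\bigr)\,du.
\]
By \eqref{eq:M} and $t\ve^3=\vr(1-\vr)$, the integrand tends to $u^2$ uniformly.
\end{proof}

\begin{lm}\label{lm:convex}
The following hold for every realization of $\{\xi_{ij}\}$.

{\rm(a)} $X_{x,y}$ is convex and nondecreasing in $x$, and nonincreasing in $y$.

{\rm(b)} $X_{x,y}\le X_{x,y'}\vee X_{x',y}$ for all $x,y,x',y'$.
\end{lm}

\begin{proof}
By \eqref{eq:coupling}, a path through $(1,0)$ has weight
$\alpha/(1-\la)+\beta$, and a path through $(0,1)$ has weight
$\alpha/\mu+\beta$. Here $\alpha,\beta\ge0$ depend on the path but not on $\la$
or $\mu$. Maximizing over the two classes separately, we get
\begin{equation}\label{eq:HV}
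G^{\la,\mu}_{mn}=H^\la\vee V^\mu,
\end{equation}
with $H^\la$ convex and nondecreasing in $\la$, and $V^\mu$ nonincreasing in
$\mu$. Both statements follow.
\end{proof}

\section{Upper bound}\label{sc:ub}

\begin{proof}[Proof of Theorem \ref{tm:exp}(a)]
By Lemma \ref{lm:convex},
\begin{equation}\label{eq:key}
2X_{1,0}-X_{2,0}\ \le\ X\ \le\ X_{2,0}\ \le\ X_{2,3}\vee X_{-1,0}.
\end{equation}
Hence $|X|\le2X_{1,0}^-+X_{2,0}^+$. The convexity of the exponential function
and the last inequality of \eqref{eq:key} give
\[
e^{|X|/3}\le\tfrac23e^{X_{1,0}^-}+\tfrac13e^{X_{2,0}^+}
\le1+\tfrac23e^{-X_{1,0}}+\tfrac13e^{X_{2,3}}+\tfrac13e^{X_{-1,0}}.
\]
Each exponential on the right has the form $e^{(y-x)X_{x,y}}$. By Lemma
\ref{lm:limit}, the mean of the right-hand side tends to
$1+\frac23e^{-1/3}+\frac13e^{19/3}+\frac13e^{1/3}<200$.
\end{proof}

The same variables control the exit point. This is not used elsewhere.

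\begin{proof}[Proof of Corollary \ref{cor:exit}]
Since $Z(t)\le t$, a bounded range of $t$ can be absorbed into $C$, so let $t$
be large. Let $U$ be the weight that the maximal path collects on the $i$-axis.
Raising $\la$ from $\vr$ to $\vr+\ve$ adds at least $\ve U$ to the weight of
this path. Therefore
\[
\ve^2U\le X_{1,0}-X\le X_{2,0}-X_{1,0},
\]
and as above $\Ev e^{\ve^2U/2}\le\frac12\Ev(e^{X_{2,0}}+e^{-X_{1,0}})\le C$.
With $k=\lceil at^{2/3}\rceil$,
\begin{align*}
\Pv\{Z(t)\ge k\}&\le\Pv\{U\ge k/2\}+\Pv\{\xi_{10}+\dots+\xi_{k0}\le k/2\}\\
&\le Ce^{-\ve^2k/4}+e^{k/2}2^{-k}\le Ce^{-ca}.\qedhere
\end{align*}
\end{proof}

\section{Lower bound}\label{sc:lb}

\begin{proof}[Proof of Theorem \ref{tm:exp}(b)]
By Lemma \ref{lm:convex}, $X_{0,1}\le X\le X_{0,2}\vee X_{-2,0}$. So Lemma
\ref{lm:limit} gives
\[
\liminf_{t\to\infty}\Ev e^{X}\ge e^{1/3},\qquad
\limsup_{t\to\infty}\Ev e^{2X}\le2e^{8/3}.
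\]
By the Cauchy--Schwarz inequality,
$\Ev e^X\le e^{1/6}+\bigl(\Ev e^{2X}\cdot\Pv\{X>1/6\}\bigr)^{1/2}$. Consequently
\[
\liminf_{t\to\infty}\Pv\{X>1/6\}\ge\frac{(e^{1/3}-e^{1/6})^2}{2e^{8/3}}>10^{-3}.
\qedhere
\]
\end{proof}

The proof of Theorem \ref{tm:var} is now complete.

\section{Rarefaction boundary conditions}\label{sc:rare}

For Theorem \ref{tm:rare} we apply the midpoint inequality to the one-sided
passage times of \eqref{eq:HV}, with a variable step $\delta$ in place of $\ve$.
Let
\[
0<\delta\le\delta_0=\frac{\vr\wedge(1-\vr)}8,\qquad N=t\delta^3,\qquad
K=\frac4{\vr(1-\vr)}.
\]
Assume $N\ge1$, which implies $m,n\ge1$. Call an event \emph{likely} if its
complement has probability at most $Ce^{-cN}$.

\begin{lm}\label{lm:onesided}
Each of the following is likely:
\[
G^\vr(t)\le t+17Kt\delta^2,\qquad H^\vr\ge t-16Kt\delta^2,\qquad
V^{\vr+\delta}\ge t-16Kt\delta^2.
\]
\end{lm}

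\begin{proof}
For $x,y,u\in[-4,4]$ put
\[
h_x=\frac{H^{\vr+x\delta}-t}{t\delta^2},\qquad
v_y=\frac{V^{\vr+y\delta}-t}{t\delta^2},\qquad
q(u)=\frac{u^2}{(\vr+u\delta)(1-\vr-u\delta)}.
\]
Then $4u^2\le q(u)\le Ku^2$. Fix $x\ne y$, and let $\bar q$ be the average of
$q$ between $x$ and $y$. Lemma \ref{lm:rains} and \eqref{eq:M} give
\[
\Ev\exp\bigl\{(y-x)N\bigl((h_x\vee v_y)-\bar q\bigr)\bigr\}\le C.
\]
By Markov's inequality, $h_x\vee v_y\le\bar q+\frac13$ is likely if $x<y$, and
$h_x\vee v_y\ge\bar q-\frac13$ is likely if $x>y$. Taking $(x,y)$ equal to
$(3,4)$, $(-K^{-1/2},0)$ and $(1,0)$ shows that it is likely that
\[
h_3\le16K+\tfrac13,\qquad v_0\le\tfrac23,\qquad h_1\vee v_0\ge1.
\]
On this event $h_0\vee v_0\le17K$, which is the first claim. On the same event
$h_1\ge1$, so monotonicity and convexity give
\[
h_0\ge h_{-1}\ge2h_1-h_3\ge-16K.
\]
This proves the second claim. The third is the bound on $h_{-1}$ for the
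transposed array, whose density is $1-\vr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:rare}]
For $1\le k\le m$ and $1\le l\le n$, let $A_{kl}$ be the largest weight of an
up-right path from $(k,1)$ to $(m,l)$. Then $A_{1n}\le\hat G(t)\le G^\vr(t)$, so
the task is to bound $A_{1n}$ from below. We use the standard device of crossing
paths.

Take i.i.d.\ $\Expd(\vr+\delta)$ variables $\eta_1,\dots,\eta_n$, independent of
the array, and let $T_l=\eta_l+\dots+\eta_n$. Consider
\[
H^\vr=\max_k\,(G^\vr_{k0}+A_{kn})\qquad\text{and}\qquad
\widetilde V=\max_l\,(A_{1l}+T_l).
\]
A half turn of the rectangle $[1,m]\times[1,n]$ shows that $\widetilde V$ has
the law of $V^{\vr+\delta}$. A path from $(k,1)$ to $(m,n)$ must meet a path
from $(1,1)$ to $(m,l)$. Exchanging their continuations at a common vertex gives
$A_{kn}+A_{1l}\le A_{1n}+A_{kl}$. Since $G^\vr_{k0}+A_{kl}\le G^\vr_{ml}$, we
obtain
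\begin{equation}\label{eq:cross}
H^\vr+\widetilde V\le A_{1n}+\max_l\,(G^\vr_{ml}+T_l)=A_{1n}+G^\vr(t)+R,
\end{equation}
where
\[
R=\max_{1\le l\le n}\Bigl(\eta_n+\sum_{j=l+1}^n(\eta_{j-1}-J_{mj})\Bigr).
\]
By Lemma \ref{lm:burke} the summands are independent, with
$\Ev e^{\delta(\eta_{j-1}-J_{mj})}=1$ and $\Ev e^{\delta\eta_n}\le2$. Doob's
inequality gives $\Pv\{R\ge t\delta^2\}\le2e^{-N}$. Together with
\eqref{eq:cross} and Lemma \ref{lm:onesided}, this shows that
$A_{1n}\ge t-50Kt\delta^2$ is likely. Hence
\[
\Pv\{|\hat G(t)-t|>50Kt\delta^2\}\le Ce^{-ct\delta^3}\qquad(0<\delta\le\delta_0),
\]
where the case $N<1$ is covered by increasing $C$.

Setting $50Kt\delta^2=at^{1/3}$ yields the bound $Ce^{-ca^{3/2}}$ for
$a\le50K\delta_0^2t^{2/3}$. By monotonicity in $a$ it extends, with a smaller
$c$, to $a\le Bt^{2/3}$ for any fixed $B=B(\vr)\ge1$. For $a>Bt^{2/3}$ the event
in the theorem forces $G^\vr(t)>at^{1/3}$, because $\hat G(t)\ge0$. By Lemma
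\ref{lm:burke}, $G^\vr(t)$ is a sum of two gamma variables with shapes at most
$t$ and rates $\vr$ and $1-\vr$. If $B$ is large enough, Chernoff's bound for
each of them gives $\Pv\{G^\vr(t)>at^{1/3}\}\le2e^{-cat^{1/3}}$.
\end{proof}

\end{document}
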